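\documentclass[12pt]{article}

\title{Persistence realisation for geodesic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Hgr}{\mathrm{H}}
\newcommand{\Hred}{\widetilde{\mathrm{H}}}
\newcommand{\rips}{\operatorname{Rips}}
\newcommand{\dgm}{\mathsf{dgm}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\bottle}{\mathrm{d_b}}
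\newcommand{\gh}{\mathrm{d_{GH}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tp}{^{\mathrm{top}}}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{Vietoris--Rips}

\begin{document}
\maketitle

\begin{abstract}
We determine which persistence diagrams arise from \vr\ filtrations of compact metric spaces and, in any finite range of degrees, of compact geodesic spaces. Chazal, de~Silva and Oudot proved that these diagrams are tame, and that in a geodesic space every 1-dimensional class is born at scale zero. We show that in positive degrees there are no other constraints. The realisation is exact, holds at every scale, and allows infinitely many bars. We also identify, in all degrees at once, the closure of the set of diagrams of closed Riemannian manifolds, and we construct a geodesic metric on the 2-sphere whose entire barcode is a single bar.
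\end{abstract}

\section{Introduction}

The persistence diagram of the \vr\ filtration is a standard signature of a metric space. To interpret a signature, one would like to know which values it can take. We recall the definition. For a metric space~$X$ and a scale $r>0$, the complex $\rips(X,r)$ has vertex set~$X$, and
\[
[x_0,\dots,x_n]\in\rips(X,r)
\;\Leftrightarrow\;
d(x_i,x_j)<r \;\;\text{for all $i,j$.}
\]
The diagram $\dgm(X)$ records the reduced homology of these complexes as a collection of intervals $(b,d]$, the `bars', each with a homological degree.

Chazal, de~Silva and Oudot~\cite{CdSO} showed that every compact metric space has a diagram, and that
\begin{equation}\tag{*}
\bottle(\dgm(X),\dgm(Y))\le 2\,\gh(X,Y),
\end{equation}
where $\bottle$ is the bottleneck distance and $\gh$ the Gromov--Hausdorff distance. In particular the diagram is \emph{tame}: it is bounded, and only finitely many bars are longer than any given $\e>0$. They also found a constraint which is special to geodesic spaces: all bars of degree~1 are born at~0. They suggested that much more should be true in this direction.

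Later work supports the impression that the diagrams of geodesic spaces are highly structured. Virk~\cite{V1} showed that the deaths in degree~1 are one third of the lengths of certain isometrically embedded circles. Adamaszek and Adams~\cite{AA} showed that a circle has a bar in every odd degree, and under suitable hypotheses these bars reappear in a space containing the circle~\cite{V2,V3}. The Rips complexes of a round sphere change homotopy type infinitely often~\cite{ABV}. The endpoints of bars are related to the filling radius~\cite{LMO} and to critical values of the diameter~\cite{Katz,MW}. The boundary of a cube, with the restricted $\ell^\infty$ metric, has just one bar~\cite{LMO}, but it is not geodesic. We know of no earlier example of a compact geodesic space whose diagram is finite and nonempty.

In this paper we prove the converse of the results of~\cite{CdSO}. For every~$N$:
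\begin{quote}
\emph{A diagram in degrees $1,\dots,N$ is the diagram of a compact geodesic space in those degrees if and only if it is tame and its bars of degree~$1$ are born at~$0$.}
\end{quote}
Thus the diagrams in different degrees are independent, and from degree~2 onwards any tame diagram occurs. The main difficulty is that a geodesic metric cannot be altered at one scale alone. Shortening a distance creates new geodesics, hence new loops, and a loop may bring with it the infinitely many bars of a circle. We need all of these side effects to cancel exactly. The steps are the following:
\begin{itemize}
\item We show that gluing spaces along long cylinders has a predictable effect on Rips homology at every scale --- Section~\ref{sec:tools}.
\item We isolate the part of the Rips homology of a complete metric graph which involves all the vertices, and we prove K\"unneth formulas for certain warped products --- Section~\ref{sec:graphs}.
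\item We construct a geodesic 2-sphere with a single bar, and we cancel any finite initial sequence of the higher bars of the circle --- Section~\ref{sec:blocks}.
\item We characterise the diagrams of compact metric spaces in all degrees, and prove the statement above (Theorem~\ref{thm:main}). We deduce that the same conditions describe the limits of diagrams of closed Riemannian manifolds (Theorem~\ref{thm:riem}) --- Section~\ref{sec:main}.
\end{itemize}
These results may be compared with Colin de Verdi\`ere's theorem on prescribing a finite part of the Laplace spectrum~\cite{CdV}.

\begin{remark}
Why a finite range of degrees? The restriction is needed only if there are bars of degree~1, or bars of degree~2 born at a positive scale. Our construction of such bars starts from a circle, and uses one complete graph to cancel each of its unwanted bars. Infinitely many of these graphs would destroy compactness. We do not know whether the restriction can be removed in this case. In all other cases we realise every degree at once.
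\end{remark}

\section{Persistence diagrams and Rips chains}
\label{sec:background}

Homology has coefficients in a fixed field~$\kk$. We write $\Hred_n(X;r)$ for the reduced homology of $\rips(X,r)$. The convention $d(x_i,x_j)\le r$ used in~\cite{CdSO} gives the same diagrams, since the two filtrations are $\e$-interleaved for every $\e>0$. We write $sX$ for $X$ with its metric multiplied by~$s$.

A \textbf{diagram} is a multiset of bars $(b,d]$, with $0\le b<d<\infty$, each having a degree $n\ge0$. The bottleneck distance between diagrams is the supremum of the distances in each degree.

\begin{definition}
A diagram is \textbf{tame} if its endpoints are bounded and, for every $\e>0$, it has finitely many bars longer than~$\e$, all degrees being counted together. It is \textbf{admissible} if it is tame and its bars of degree~0 are born at~0. It is \textbf{geodesically admissible} if it is tame, it has no bars of degree~0, and its bars of degree~1 are born at~0.
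\end{definition}

\begin{theorem}[\cite{CdSO}]
\label{thm:necessary}
The diagram of a compact metric space is admissible. The diagram of a compact geodesic space is geodesically admissible. \qed
\end{theorem}

Tameness follows by applying (*) to a finite sample, and the assertion in degree~1 is \cite[Theorem~6.3]{CdSO}. We need three more known results. Throughout the paper
\[
C=\Rr/3\Zz,\qquad r_k=\frac{3k}{2k+1}\quad(k\ge0),
\]
so that $r_0=0$, $r_1=1$ and $r_k\to 3/2$.

\begin{theorem}
\label{thm:known}
\textup{(a) \cite[Theorem~7.4]{AA}} The Rips homology of the geodesic circle~$C$ consists of one bar $(r_k,r_{k+1}]$ of degree $2k+1$ for each $k\ge0$.

\textup{(b) \cite[Theorem~7.1]{LMO}, \cite{MW}} For $0<r\le\pi/2$ the Rips complexes of the unit round sphere~$S^n$ are homotopy equivalent to~$S^n$, and the inclusions between them are homotopy equivalences.

\textup{(c) \cite{gluing}} For a metric wedge sum, the inclusions induce an isomorphism $\Hred(X;r)\oplus\Hred(Y;r)\cong\Hred(X\vee Y;r)$. \qed
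\end{theorem}

We will want to move simplices continuously. Let $P_n(X;r)\subseteq X^{n+1}$ be the open set of tuples of diameter less than~$r$. Writing $S$ for singular chains, the groups $S_q(P_n(X;r))$ form a double complex, in which the second differential is the alternating sum of the maps that delete an entry. Let $\cR(X;r)$ be its total complex. We call $S(P_n(X;r))$ the $n$th \textbf{column}. The row $q=0$ is the ordered chain complex of $\rips(X,r)$. The next lemma is known (see~\cite{MW}), and we include a short proof.

\begin{lemma}
\label{lem:model}
The inclusion of the row $q=0$ in $\cR(X;r)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Row~$q$ is the ordered chain complex of $\rips(X^{\Delta^q},r)$, where $X^{\Delta^q}$ is the space of singular $q$-simplices with the supremum metric. Contracting $\Delta^q$ to a vertex deforms $X^{\Delta^q}$ onto the subspace~$X$ of constant simplices, through 1-Lipschitz maps. On a finite subcomplex, nearby stages of this deformation are contiguous, as in Hausmann's crushing argument~\cite{Haus}. So the constant simplices carry the homology of every row. Under this identification the singular face maps induce the identity, and their alternating sums leave homology only in row~0.
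\end{proof}

\section{Warped products and gluing}
\label{sec:tools}

\subsection{Warped products}

A compact space may have infinitely many short bars near a single scale. We will produce these by varying the size of a fixed space very slightly over a small parameter space.

\begin{definition}
Let $0<\eta\le1$. An \textbf{$\eta$-profile} is a compact CAT(0) space~$T$ of diameter at most~$\eta$, with a base point~$o$ and an $\eta$-Lipschitz function $f:T\to[1,\infty)$ such that $f(o)=1$. For a metric space~$Y$, the \textbf{warped product} $Y_f$ is $Y\times T$ with the metric
\[
d_f((y,p),(y',p'))=\min_{u\in T}\big(|pu|+f(u)\,d(y,y')+|up'|\big).
\]
\end{definition}

To check the triangle inequality, use whichever of the two minimising points has the smaller value of~$f$. We have $1\le f\le1+\eta^2$ and
\begin{equation}
\label{eq:warp}
d(y,y')+|pp'|\;\le\; d_f\;\le\;\min\{\,d(y,y')+2\eta,\;2d(y,y')+|pp'|\,\}.
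\end{equation}
If $Y$ is compact then so is~$Y_f$. If $Y$ is geodesic then so is $Y_f$: travel from $p$ to the minimising point~$u$, then along a geodesic of~$Y$, then to~$p'$.

Given $p_0\in T$, let $p^t$ be the point at fraction~$t$ along the geodesic from $p_0$ to~$p$. It depends continuously on $(p_0,p,t)$, and $|p^tu^t|\le t|pu|$. We call this \textbf{contraction towards}~$p_0$.

Let $\cW(Y;r)$ be the subcomplex of $\cR(Y;\infty)\otimes S(T)$ whose underlying space is
\[
\cW(Y;r)=\bigoplus_{\tau}\cR\big(Y;\,r/\textstyle\max_\tau f\big)\otimes\tau,
\]
where $\tau$ runs over the singular simplices of~$T$. Filtering by $\dim\tau$ gives a spectral sequence
\begin{equation}
\label{eq:ss}
E^1=\bigoplus_\tau \Hgr\big(\cR(Y;\,r/\textstyle\max_\tau f)\big)\;\Longrightarrow\;\Hgr(\cW(Y;r)).
\end{equation}
The Eilenberg--Zilber product, followed by $((y_i)_i,p)\mapsto(y_i,p)_i$, is a chain map $\cW(Y;r)\to\cR(Y_f;r)$, natural in $Y$ and~$r$. Let $\cE(Y;r)$ be its mapping cone.

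\begin{definition}
Let $N\le\infty$. A space~$Y$ is \textbf{$N$-rigid} if there exists $\eta>0$ such that, for every $\eta$-profile and every~$r$, the complex $\cE(Y;r)$ has no homology in degrees $\le N$.
\end{definition}

The next two lemmas are our means of proving rigidity. Let $P_n^\Delta\subseteq P_n(Y_f;r)$ be the set of tuples $(y_i,p)_i$ with a common second coordinate and $f(p)\diam\{y_i\}<r$.

\begin{lemma}
\label{lem:columns}
If $P_n^\Delta\hookrightarrow P_n(Y_f;r)$ is a homotopy equivalence for all $n\le N$, then $\cE(Y;r)$ has no homology in degrees $\le N$.
\end{lemma}

\begin{proof}
The space $P_n^\Delta$ is the union over $\rho>0$ of the open sets $P_n(Y;\rho)\times\{f<r/\rho\}$. The $n$th column of $\cW(Y;r)$ is the sum of the subcomplexes $S(P_n(Y;\rho))\otimes S(\{f<r/\rho\})$. Finite intersections on the two sides are again corresponding products. By the Eilenberg--Zilber theorem, Mayer--Vietoris and a direct limit, the column maps quasi-isomorphically to $S(P_n^\Delta)$. So the columns $n\le N$ of $\cE(Y;r)$ are exact, and the other columns begin in degrees greater than~$N$.
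\end{proof}

\begin{lemma}
\label{lem:max}
Consider finitely many functions $g_\alpha(t)=g+tL_\alpha+e_\alpha(t)$ on $[0,1]$. Suppose that $L=\max L_\alpha\ge0$, that $e_\alpha(0)=0$, and that each $e_\alpha$ is $(L/4)$-Lipschitz. Then $\max_\alpha g_\alpha(t)\le\max_\alpha g_\alpha(1)$ for all~$t$.
\end{lemma}

\begin{proof}
If $L_\alpha\ge L/4$ then $g_\alpha$ is nondecreasing. Otherwise $g_\alpha(t)\le g+L/2$, while $\max_\alpha g_\alpha(1)\ge g+3L/4$.
\end{proof}

\subsection{Gluing along long cylinders}

Fix a profile and a scale~$r$, and let $F(Y)$ stand for any one of
\[
\cR(Y;r),\qquad \cR(Y_f;r),\qquad \cW(Y;r),\qquad \cE(Y;r).
\]
If $Y$ is a point, the first three have homology $\kk$ in degree~0 only, and the last is exact. A map is \textbf{$R$-short} if it increases no distance which is less than~$R$. When $r\le R$, each $F$ is a functor for $R$-short maps, with two properties:
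\begin{itemize}
\item[(H)] If a map is a homotopy equivalence through $R$-short maps and homotopies of such maps, then it induces a quasi-isomorphism.
\item[(MV)] Suppose that $X$ has a finite open cover, and that every subset of diameter less than~$R$ lies in a member of the cover. Then the total complex formed by applying $F$ to the intersections of the members maps quasi-isomorphically to $F(X)$.
\end{itemize}
For the first two functors these hold column by column. They pass to~$\cW$ by~\eqref{eq:ss}, and then to~$\cE$.

At large scales we use a familiar circumcentre argument; compare~\cite{ALS}.

\begin{lemma}
\label{lem:jung}
Let $Q$ be a convex polytope in euclidean space or a finite metric tree. Let $\pi:X\to Q$ be a surjection with $d(\pi x,\pi x')\le d(x,x')\le d(\pi x,\pi x')+c$. Then $\Hred(X;r)=0$ for $r\ge4c$.
\end{lemma}

\begin{proof}
For a simplex $\sigma$ of $\rips(X,r)$, let $z_\sigma$ be the circumcentre of~$\pi\sigma$. It lies in the convex hull of $\pi\sigma$, and by Jung's inequality it is within $r/\sqrt2<3r/4$ of every point of that hull. So $\sigma\mapsto z_\sigma$ is a simplicial map from the barycentric subdivision of $\rips(X,r)$ to $\rips(Q,3r/4)$. The target has no reduced homology, by~(H). Any section~$s$ of~$\pi$ maps it simplicially to $\rips(X,r)$.

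The full subcomplex on $\sigma\cup\{s(z_\tau):\tau\subseteq\sigma\}$ is a cone with apex $s(z_\sigma)$. These cones carry both the identity and our composite map. By the acyclic carrier theorem, the identity of $\Hred(X;r)$ is zero.
\end{proof}

Now let $Q$ be a triangulated convex polytope or a finite tree. Suppose we are given a nonempty compact metric space $Y_\sigma$ for each simplex~$\sigma$ of~$Q$, and commuting 1-Lipschitz maps $Y_\tau\to Y_\sigma$ for $\sigma\subseteq\tau$. For $\Lambda>0$, give $Y_\sigma\times\sigma$ the metric $d(y,y')+\Lambda\,d(a,a')$. Identify each point of $Y_\tau\times\sigma$ with its image in $Y_\sigma\times\sigma$, and measure distances by chains of steps within the pieces. We call the result~$X$ the \textbf{realisation}. It is compact, and it is geodesic if every $Y_\sigma$ is geodesic. Write $\Tot F(Y_\bullet)$ for the total complex of the $F(Y_\sigma)$, the term $F(Y_\sigma)$ being shifted by $\dim\sigma$.

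\begin{proposition}[gluing]
\label{prop:glue}
Let $\Lambda$ be sufficiently large, in terms of $Q$ and $\max\diam Y_\sigma$. Then for every profile, every $r>0$ and each of the four functors there is an isomorphism
\[
\Hgr(F(X))\cong\Hgr(\Tot F(Y_\bullet)),
\]
natural in~$r$. If compatible 1-Lipschitz maps $Y_\sigma\to Z$ are given, then the resulting map $X\to Z$ corresponds to $\Tot F(Y_\bullet)\to F(Z)$.
\end{proposition}

\begin{proof}
Let $c$ be $\max\diam Y_\sigma$ multiplied by one more than the number of simplices of~$Q$, and put $R=8(c+2)$. A geodesic of~$Q$ meets each simplex in a segment. Lifting it one segment at a time, and moving within a fibre between segments, we see that $X\to\Lambda Q$ satisfies the hypothesis of Lemma~\ref{lem:jung}. By~\eqref{eq:warp}, so does $X_f\to\Lambda Q$, with constant $c+2$. Using also~\eqref{eq:ss}, we find that for $r\ge R$ the complex $F(X)$ has the homology of $F(\text{point})$. So does each $F(Y_\sigma)$, and hence so does $\Tot F(Y_\bullet)$, because $Q$ is contractible. This settles the case $r\ge R$.

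Let $r\le R$. For each vertex~$v$ let $U_v\subseteq Q$ be the set where the barycentric coordinate of~$v$ exceeds $1/(2\dim Q+2)$. These sets cover~$Q$, and their nonempty intersections $U_\sigma$ are indexed by the simplices. Take $\Lambda$ so large that, in $\Lambda Q$, the cover has Lebesgue number at least~$R$ and the $R$-neighbourhood of $U_\sigma$ lies in the open star of~$\sigma$. Let $X_\sigma\subseteq X$ be the preimage of~$U_\sigma$, with the restricted metric. By~(MV), the map $\Tot F(X_\bullet)\to F(X)$ is a quasi-isomorphism.

Over the open star of~$\sigma$, the maps $Y_\tau\to Y_\sigma$ define a projection to~$Y_\sigma$. There is also a homotopy which moves the second coordinate linearly to the barycentre of~$\sigma$, and it preserves $X_\sigma$. The projection and the stages of the homotopy are 1-Lipschitz on each piece. They are therefore $R$-short on~$X_\sigma$, since a chain of length less than~$R$ starting there stays over the open star. By~(H), the projections give a quasi-isomorphism $\Tot F(X_\bullet)\to\Tot F(Y_\bullet)$. Both quasi-isomorphisms are natural in~$r$ and commute with the maps to~$F(Z)$.
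\end{proof}

From now on $\Lambda$ is always taken sufficiently large. Given 1-Lipschitz maps $A_i\to B$ for $1\le i\le l$, let $Q$ be a star with $l$ edges. Place $B$ at the centre, the $A_i$ on the edges, and points at the leaves. We say that the realisation is obtained from~$B$ by \textbf{coning off} the~$A_i$.

\begin{corollary}
\label{cor:cone}
If $X$ is obtained from~$B$ by coning off $A_1,\dots,A_l$, there is an exact sequence, natural in~$r$,
\[
\cdots\to\textstyle\bigoplus_i\Hred_n(A_i;r)\to\Hred_n(B;r)\to\Hred_n(X;r)\to\bigoplus_i\Hred_{n-1}(A_i;r)\to\cdots
\]
We may arrange that $\diam X\le c_l\max(\diam A_i,\diam B)$, where $c_l$ depends only on~$l$.
\end{corollary}

\begin{proof}
Rescale so that the largest diameter is~1, and apply Proposition~\ref{prop:glue}.
\end{proof}

\section{Complete graphs and circles}
\label{sec:graphs}

\subsection{The complete graph}

Let $m\ge4$ and $[m]=\{1,\dots,m\}$. For $I\subseteq[m]$, let $K_I$ be the complete graph on~$I$, regarded as a geodesic space with edges of length~1. It embeds isometrically in $K=K_{[m]}$. The \textbf{depth} $h(y)$ of a point is its distance to the nearest vertex. We have
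\begin{equation}
\label{eq:depth}
d(y,y')=1+h(y)+h(y')\quad\text{and}\quad d(y,v)=1+h(y)
\end{equation}
when $y,y'$ lie on disjoint closed edges, and when $y$ lies on a closed edge not containing the vertex~$v$.

Each triangle of~$K$ contributes the bars of a circle. We discard these by passing to
\[
F\tp(sK)=F(sK)\Big/\sum_{i=1}^m F(sK_{[m]\setminus i}).
\]
The complexes $F(sK_I)$ are spanned by subsets of a common basis, and they intersect as the sets~$I$ do. So $F\tp(sK)$ is quasi-isomorphic to the total complex of the cube $I\mapsto F(sK_I)$, where $F(\emptyset)=0$. We use the same notation for other cubes of this kind. Recall that the total complex of a cube is exact if all the maps in one direction are quasi-isomorphisms.

\begin{proposition}
\label{prop:complete}
Let $1\le s\le2$. For $r\le s$ the complex $\cR\tp(sK;r)$ is exact. For $r>s$ its homology is $\kk$ in degree $m-1$, generated by the tuple of vertices $(1,\dots,m)$. If $\eta\le1/2000$, then $\cE\tp(sK;r)$ is exact for every $\eta$-profile and every~$r$.
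\end{proposition}

\begin{proof}
After rescaling we may suppose that $s=1$ and $\eta\le1/1000$. Put $U=\{f<r\}\subseteq T$. We will show that the chain map of degree $m-1$
\begin{equation}
\label{eq:top}
S(U)\to\cR\tp(K_f;r),\qquad \tau\mapsto(1,\dots,m)\times\tau,
\end{equation}
is a quasi-isomorphism. When $T$ is a point, this gives the assertions about $\cR\tp(K;r)$. The spectral sequence~\eqref{eq:ss} then shows that the same formula defines a quasi-isomorphism $S(U)\to\cW\tp(K;r)$, and the exactness of $\cE\tp$ follows. Put $\gamma=1/100$.

\medskip
1. \emph{The case $r=1+\e$ with $\e\ge\gamma$.}
Here $U=T$ is contractible. By Lemma~\ref{lem:model} we may work with ordered Rips chains. Call a point $(y,p)$ \emph{deep} if $h(y)\ge\e/2$, and \emph{shallow} otherwise. Since $2\eta<\e/2$, it follows from \eqref{eq:warp} and~\eqref{eq:depth} that a point lying over a vertex~$v$ is adjacent to every shallow point, and to every point over an edge at~$v$. Two deep points over disjoint edges are never adjacent. So the set~$E$ of edges which carry the deep points of a simplex is empty, a star or a triangle. Filter the chains by~$|E|$, and let $\cG_E(I)$ be the graded piece for $(K_I)_f$ with edge set~$E$. It is zero unless $E$ lies in~$K_I$.

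If $E$ is empty, then $\cG_E(I)$ is the chain complex of a cone for each $I\ne\emptyset$. The inclusion of the simplex on $I\times\{o\}$ is therefore a quasi-isomorphism. So the homology of $\cG_E\tp$ is $\kk$ in degree $m-1$, with the required generator.

If $E$ is a nonempty star with centre~$v$, then adjoining the vertex $(v,o)$ is a contracting homotopy of $\cG_E(I)$. So $\cG_E\tp$ is exact.

Let $E$ be a triangle, with vertex set $J\subseteq I$. For a shallow point $(y,p)$ with $y\notin K_J$, put $\phi(y,p)=(v,p)$, where $v\in J$ is chosen as follows. If $y$ is interior to an edge with an endpoint in~$J$, then $v$ is that endpoint. Otherwise $v$ is a fixed element of~$J$. Let $\phi$ fix all points over~$K_J$. For $z\in K_J$ we have $d(v,z)\le d(y,z)$. Indeed, a path from $y$ to~$z$ either enters $K_J$ at~$v$, or traverses a whole edge before entering, in which case its length is at least $1+h(z)\ge d(v,z)$.

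Thus $\phi(y,p)$ is adjacent to every neighbour of $(y,p)$ over~$K_J$. It is also adjacent to all shallow points. Hence $\sigma\cup\phi(\sigma)$ is a simplex, with the same deep points as~$\sigma$, whenever these deep points lie over~$K_J$. By contiguity, $\cG_E(J)\to\cG_E(I)$ is a quasi-isomorphism. Since $m\ge4$ there is a vertex outside~$J$, and all maps of the cube in that direction are quasi-isomorphisms. So $\cG_E\tp$ is exact, and~\eqref{eq:top} is a quasi-isomorphism.

\medskip
2. \emph{The case $r<1+\gamma$: supports.}
Now we work with the spaces $P_n(K_f;r)$. In a tuple $(y_i,p_i)_i$, any two of the~$y_i$ are joined by a unique geodesic, which varies continuously. Call a triple \emph{essential} if its geodesic triangle is not null-homotopic in~$K$. Having length less than~4, such a triangle is freely homotopic to a 3-cycle of~$K$. The \emph{support} of the tuple is the set of all vertices of these 3-cycles. It is locally constant, and it can only shrink when an entry is deleted.

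Suppose that a tuple has an essential triple, with 3-cycle~$Z$. We claim that either all the $y_i$ lie on~$Z$, or they all have depth less than $1/10$.

Lift the triangle to the universal cover of~$K$, and project its corners to the line covering~$Z$. The three successive displacements of the projections add up to~3. Each is less than $1+\gamma$, so each exceeds $1-2\gamma$. It follows that the corners lie within $3\gamma$ of points $z_1,z_2,z_3\in Z$, which cut $Z$ into arcs with lengths between $1-2\gamma$ and $1+\gamma$. Suppose that some $y_j\notin Z$. Then $y_j$ lies on an edge which is disjoint from some edge~$e$ of~$Z$. One of the $z_i$ is within $\gamma$ of an endpoint of~$e$, or else lies on~$e$. In the second case $h(z_i)<4\gamma$ by~\eqref{eq:depth}. In both cases the $z_i$ are within $6\gamma$, and the corners within $9\gamma$, of the three vertices of~$Z$. Every $y_l$ is therefore at distance less than $1+10\gamma$ from all three vertices. By~\eqref{eq:depth} we get $h(y_l)<10\gamma$, which proves the claim.

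When all depths are less than $1/10$, a triple is essential exactly if its points are near three distinct vertices. So a tuple with nonempty support~$J$ always lies over the $(1/10)$-neighbourhood of~$K_J$.

\medskip
3. \emph{Supports other than $[m]$.}
Filter by the size of the support, and write $\cG_J(I)$ for the graded piece of $\cR((K_I)_f;r)$ with support~$J$. It is zero unless $J\subseteq I$.

A tuple with empty support lifts isometrically to the universal cover. Contract the $y_i$ towards~$y_0$ in this tree, and then the $p_i$ towards~$o$. No distance increases, so the tuples with empty support deform onto the constant tuples in $K_I\times\{o\}$. Thus $\cG_\emptyset(I)$ is naturally quasi-isomorphic to $S(K_I)$. Every cell of~$K$ lies in a proper~$K_I$, so $\cG_\emptyset\tp$ is exact.

If $J$ is nonempty and proper, slide the points outside $K_J$ linearly to their nearest vertices, which belong to~$J$. The geodesics between the points stay in the $(1/10)$-neighbourhood of~$K_J$, so no distance increases. Hence $\cG_J(J)\to\cG_J(I)$ is a quasi-isomorphism for $I\supseteq J$, and $\cG_J\tp$ is exact as before.

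\medskip
4. \emph{Full support.}
Since $m\ge4$, a tuple with support $[m]$ has all depths less than $1/10$, and its nearest vertices define a surjection $\nu:\{0,\dots,n\}\to[m]$. We show that the tuples with a given~$\nu$ deformation retract onto $\{(\nu(i),p)_i:p\in U\}$. This identifies $\cG_{[m]}\tp$, up to quasi-isomorphism, with the ordered chains of $(\Delta^{m-1},\partial\Delta^{m-1})$ tensored with $S(U)$, and so finishes the proof.

At time $t\in[0,1]$, multiply all depths by~$t$, and replace $p_i$ by $p_i^t$, contracting towards~$p_0$. The existence of the tuple forces $r>4/5$, so pairs with $\nu(i)=\nu(j)$ remain adjacent. For the other pairs $d(y_i,y_j)=1+a_{ij}$, where $a_{ij}=\pm h(y_i)\pm h(y_j)$. A sign is negative precisely when the point lies on the edge joining $\nu(i)$ to~$\nu(j)$. Let $u_{ij}$ attain the minimum in the definition of~$d_f$ at time~1. Put $\ell_{ij}=|p_iu_{ij}|+|u_{ij}p_j|$ and $f_0=f(p_0)$. The distance at time~$t$ is at most
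\[
g_{ij}(t)=t\ell_{ij}+f(u_{ij}^t)(1+ta_{ij})=f_0+tL_{ij}+e_{ij}(t),
\]
with equality at $t=1$, where
\[
L_{ij}=\ell_{ij}+f_0a_{ij},\qquad e_{ij}(t)=(f(u_{ij}^t)-f_0)(1+ta_{ij}).
\]

Let $y_i$ have the greatest depth~$h$. Choose $y_j,y_l$ near two distinct vertices which are not on the edge of~$y_i$. Either one of $a_{ij},a_{il}$ is at least~$h$, or both $y_j$ and $y_l$ lie on edges leading to~$\nu(i)$, in which case $a_{ij}+a_{il}+a_{jl}=2h$. So the maximum $L$ of the slopes satisfies $L\ge\frac23f_0h$. For every pair under consideration we now have $\ell_{ij}\le L+2f_0h\le4L$, and therefore $|p_0u_{ij}|\le12L$. It follows that $e_{ij}$ is $24\eta L$-Lipschitz. By Lemma~\ref{lem:max}, all $g_{ij}(t)$ are less than~$r$. In particular $f_0<r$, so $p_0\in U$.
\end{proof}

\begin{example}
\label{ex:two}
The space of two points at distance~1 is $\infty$-rigid. For tuples which use only one of the points, contraction towards~$p_0$ increases no distance. For tuples which use both, step~4 applies with all depths zero. Now use Lemma~\ref{lem:columns}.
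\end{example}

\subsection{The circle}

Consider a tuple in $C$ of diameter less than~$3/2$. Lift its entries to real numbers~$x_i$. There are unique integers $w_{ij}=-w_{ji}$ with $|x_j-x_i-3w_{ij}|<3/2$. We call the matrix~$w$, up to change of lifts, the \textbf{pattern} of the tuple. The \textbf{mean} of a closed walk on the indices is the average, over its steps, of the displacements $x_j-x_i-3w_{ij}$. It depends only on~$w$. Let $\mu(w)\ge0$ be the largest mean, which is attained on a simple closed walk. We use the standard criterion for difference constraints: given $\rho_{ij}=\rho_{ji}$, the system
\begin{equation}
\label{eq:system}
|x_j-x_i-3w_{ij}|<\rho_{ij}\qquad(i\ne j)
\end{equation}
has a solution~$x$ if and only if, on every closed walk, the average of the $\rho_{ij}$ exceeds the mean. It suffices to check simple closed walks, and the same holds with weak inequalities. The next lemma is a form of the winding fraction calculation of~\cite{AA}.

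\begin{lemma}
\label{lem:pattern}
If $\mu=\mu(w)>0$, then $\mu=r_k$ for some $k\ge1$. The system $|x_j-x_i-3w_{ij}|\le\mu$ has a unique solution up to translation, and its image in~$C$ is a regular $(2k+1)$-gon. The walks of mean~$\mu$ are those in which every step rotates by~$r_k$. Any two indices lie on such a walk of length at most $2(2k+1)$.
\end{lemma}

\begin{proof}
We have $\mu<3/2$, and a solution exists by the criterion. On a walk of mean~$\mu$ every displacement equals~$\mu$. So $\mu=3k/q$ with $k/q$ in lowest terms, and the walk visits the vertices of a regular $q$-gon. The diameter of this polygon satisfies $3\lfloor q/2\rfloor/q\le\mu<3/2$, which forces $q=2k+1$. A point of~$C$ within $r_k$ of all the vertices is itself a vertex. The description of the walks follows, and two circuits of the polygon suffice to visit any two indices. Uniqueness holds because these walks determine all the differences $x_j-x_i$.
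\end{proof}

\begin{proposition}
\label{prop:circle}
The circle $C$ is $N$-rigid for every finite~$N$.
\end{proposition}

\begin{proof}
There is a number $m_0$ such that a flag complex, in which any $m_0$ vertices lie in the closed star of some vertex, has no reduced homology in degrees $\le N$. Indeed, a chain contraction~$\psi$ is built by letting $\psi\sigma$ be a cone on the cycle $\sigma-\psi\partial\sigma$, and the number of vertices of this cycle is bounded in terms of $\dim\sigma$. Put $\delta=1/(4m_0)$, and take
\[
\eta\le\min\{\,\delta/2,\;1/(64(N+1)^2)\,\}.
\]

Suppose first that $r\ge3/2-\delta$. Any $m_0$ points of~$C$ are at distance less than $3/2-2\delta$ from some point, because $m_0$ arcs of length $4\delta$ cannot cover~$C$. Both $r-2\eta$ and $r/\max f$ are at least $3/2-2\delta$. By \eqref{eq:warp} and~\eqref{eq:ss}, the complexes $\cR(C_f;r)$ and $\cW(C;r)$ have the homology of a point in degrees $\le N$. So $\cE(C;r)$ is exact in these degrees.

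Now let $r<3/2-\delta$. We verify the hypothesis of Lemma~\ref{lem:columns} for $n\le N$. Two points $(\theta,p),(\theta',p')$ are adjacent precisely when
\[
d(\theta,\theta')<\rho(p,p'):=\max_{u\in T}\frac{r-|pu|-|up'|}{f(u)}.
\]
We have $r-2\eta\le\rho\le r$ and $\rho(p,p)=r/f(p)$. Thus $P_n^\Delta$ is the part of $P_n(C_f;r)$ lying over the diagonal of~$T^{n+1}$.

The pattern is locally constant. The tuples with a given pattern~$w$ form the product of~$C$ with the set of pairs $(x,(p_i))$ which satisfy $x_0=0$ and~\eqref{eq:system}, where $\rho_{ij}=\rho(p_i,p_j)$. Let $V\subseteq T^{n+1}$ be the projection of this open set. The fibres are convex, so a partition of unity gives a section, and the projection is a homotopy equivalence. The same is true over the diagonal. It therefore suffices to show that $V$ is preserved by contracting the $p_i$ towards~$p_0$.

If $\mu=\mu(w)=0$, then $V$ is defined by the inequalities $|p_ip_j|<r$, and this is clear. Otherwise $0<\mu<r$. Consider the closed walks of length at most $2n+2$. Their means, when different, differ by at least $3/(2n+2)^2>2\eta$. Since $\rho>\mu-2\eta$, only the walks~$\alpha$ of mean~$\mu$ impose a condition. So $V$ is the set where the average of~$\rho$ over each such~$\alpha$ exceeds~$\mu$.

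Let $u_{ij}$ attain the maximum in $\rho(p_i,p_j)$, and define $\ell_{ij}$ and $f_0$ as in the previous proof. At time~$t$, the average of $-\rho$ over~$\alpha$ is at most
\[
g_\alpha(t)=-\operatorname*{avg}_{\alpha}\frac{r-t\ell_{ij}}{f(u_{ij}^t)}
=-\frac r{f_0}+t\operatorname*{avg}_{\alpha}\frac{\ell_{ij}}{f_0}
+\operatorname*{avg}_{\alpha}\,(r-t\ell_{ij})\Big(\frac1{f_0}-\frac1{f(u_{ij}^t)}\Big),
\]
with equality at $t=1$. Let $L$ be the largest coefficient of~$t$ in the middle term. The sum of the $\ell_{ij}$ along any~$\alpha$ is at most $4(n+1)L$. By Lemma~\ref{lem:pattern}, each index lies on one of these walks together with the index~0. So $|p_0u_{ij}|\le8(n+1)L$ for every step of every~$\alpha$, and the last term is $16(n+1)\eta L$-Lipschitz. Lemma~\ref{lem:max} gives $g_\alpha(t)<-\mu$ for all $\alpha$ and~$t$, as required.
\end{proof}

\section{Spaces with a single bar}
\label{sec:blocks}

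\subsection{A geodesic sphere}

Let $B_2$ be obtained from the complete graph on four vertices by coning off its four triangles. It is a geodesic space homeomorphic to~$S^2$.

\begin{theorem}
\label{thm:sphere}
The reduced Rips homology of $B_2$ consists of the single bar $(0,1]$ in degree~$2$. Moreover $B_2$ is $\infty$-rigid.
\end{theorem}

\begin{proof}
Consider the cube of augmented complexes $\cR(K_I;r)$ for $I\subseteq[4]$. The augmentations form a constant cube, so the total complex still computes $\cR\tp(K;r)$. The terms with $|I|\ge3$ form a subcomplex, which computes $\Hred(B_2;r)$ by Proposition~\ref{prop:glue}. The terms with $|I|=1,2$ are exact by~(H). The term $I=\emptyset$ contributes $\kk$ in total degree~3. By Proposition~\ref{prop:complete} we obtain an exact sequence
\[
0\to\Hred_3(B_2;r)\to\Hgr_3(\cR\tp(K;r))\to\kk\to\Hred_2(B_2;r)\to0,
\]
natural in~$r$, and there is no other reduced homology. For $r\le1$ the second group is zero. For $r>1$ it is~$\kk$, and it does not change with~$r$. The middle map is an isomorphism when $r>\diam B_2$, and so it is an isomorphism for every $r>1$.

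For rigidity, take $\eta\le1/2000$. The total complex of the cube $\cE(K_I;r)$ is exact, and so are the terms with $|I|\le2$. Hence $\bigoplus_{|I|=3}\cE(K_I;r)\to\cE(K;r)$ is a quasi-isomorphism. By Proposition~\ref{prop:glue}, $\cE(B_2;r)$ is exact.
\end{proof}

\begin{corollary}
\label{cor:blocks}
For each $j\ge0$ there is a compact space $B_j$ whose reduced Rips homology is the single bar $(0,1]$ in degree~$j$. These spaces have uniformly bounded diameter, and they are geodesic for $j\ge2$.
\end{corollary}

\begin{proof}
Let $B_0$ be two points at distance~1. Let $B_1$ be the boundary of the unit square with the restricted $\ell^\infty$ metric, as in~\cite{LMO}. Its Rips complex is the nerve of the open squares of side~$r$ centred on it. Their union is an annulus for $r\le1$ and a square for $r>1$.

For $j\ge3$, form the $\ell^\infty$ product of $B_2$ with the unit round sphere $S^{j-2}$, and cone off a copy of each factor. The ordered simplices of the product are the pairs of ordered simplices of the factors. By the K\"unneth theorem and Corollary~\ref{cor:cone}, the result has reduced homology $\Hred(B_2;r)\otimes\Hred(S^{j-2};r)$. Now apply Theorem~\ref{thm:known}(b).
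\end{proof}

\subsection{Cancelling the higher bars of the circle}

We also need a geodesic substitute for~$B_1$. The bar of degree $2k-1$ of the circle is born at $r_{k-1}$, and it is killed at~$r_k$ by the simplex spanned by a regular $(2k+1)$-gon; see \cite{AA,Katz,Moy}. The idea is to make this simplex appear at $r_{k-1}$ instead, while changing nothing else.

Fix $k\ge2$, put $m=2k+1$, and let $K$ be the complete graph on~$[m]$. Let $Q$ be the simplex with vertices $1,\dots,m$, subdivided by adding its barycentre as a vertex~0. The simplices of~$Q$ are the nonempty sets $\sigma\subseteq\{0,\dots,m\}$ which do not contain~$[m]$. Put
\[
Y_\sigma=
\begin{cases}
r_{k-1}K_{[m]\setminus\sigma}&\text{if $0\notin\sigma$,}\\
r_{k}K_{[m]\setminus\sigma}&\text{if $0\in\sigma$,}
\end{cases}
\]
the maps being the inclusions of graphs. Let $A_k$ be the realisation. The inclusions also define a 1-Lipschitz map $\alpha:A_k\to G_k$, where $G_k=r_{k-1}K$.

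\begin{lemma}
\label{lem:alpha}
The mapping cone of $\cR(A_k;r)\to\cR(G_k;r)$ has homology $\kk$ in degree~$2k$ when $r_{k-1}<r\le r_k$, and is exact otherwise. For $\eta\le1/2000$, the mapping cone of $\cE(A_k;r)\to\cE(G_k;r)$ is always exact.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:glue} we may replace $F(A_k)$ by $\Tot F(Y_\bullet)$. The mapping cone becomes the total complex of a cube indexed by all subsets of $\{0,\dots,m\}$, in which the subsets containing $[m]$ contribute zero. Separating the direction~0, we obtain the mapping cone of $F\tp(r_kK)\to F\tp(r_{k-1}K)$. Now apply Proposition~\ref{prop:complete}.
\end{proof}

Next we map $A_k$ to the circle. Let $w$ be the pattern of the regular $m$-gon $x^0=(3i/m)_{i\in[m]}$. For $x\in\Rr^m$, let $\beta_x:K\to C$ send the vertex~$i$ to~$x_i$, and run along the edge from $i$ to~$j$ at constant speed with displacement $x_j-x_i-3w_{ij}$. This map is 1-Lipschitz on $sK_I$ exactly when
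\begin{equation}
\label{eq:lip}
|x_j-x_i-3w_{ij}|\le s\quad\text{for all $i,j\in I$.}
\end{equation}
The vector $x^0$ satisfies this for $I=[m]$ and $s=r_k$. By Lemma~\ref{lem:pattern}, a pattern on $2k$ indices has $\mu\le r_{k-1}$. So for each $v\in[m]$ there is a vector $x^v$ satisfying~\eqref{eq:lip} for $I=[m]\setminus v$ and $s=r_{k-1}$.

Extend $v\mapsto x^v$ linearly over the simplices of~$Q$ to a map $a\mapsto x(a)$, and define
\[
\beta:A_k\to C,\qquad\beta(y,a)=\beta_{x(a)}(y).
\]
The conditions~\eqref{eq:lip} are convex, so $\beta$ is 1-Lipschitz in~$y$ on each piece $Y_\sigma\times\sigma$. We take $\Lambda$ large enough that $\beta$ is 1-Lipschitz on~$A_k$.

\begin{lemma}
\label{lem:beta}
For $r_{k-1}<r\le r_k$ there is a class $z\in\Hred_{2k-1}(A_k;r)$ with $\alpha_*z=0$ and $\beta_*z\ne0$.
\end{lemma}

\begin{proof}
Put $r'=r_{k+1}$. For a tuple $I=(i_0,\dots,i_n)$ in~$[m]$, let $Q_I$ be the simplex of~$Q$, possibly empty, spanned by the elements of $[m]$ not occurring in~$I$. Let $Q'_I$ be its join with the vertex~0. Deleting entries of~$I$ enlarges these simplices, so we obtain double complexes
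\[
\cB=\bigoplus_I S(Q_I)\;\subseteq\;\cB'=\bigoplus_I S(Q'_I).
\]
Augmentation is a quasi-isomorphism from $(\cB',\cB)$ to the ordered chains of $(\Delta^{2k},\partial\Delta^{2k})$. Let $\zeta\in\Hgr_{2k}(\cB',\cB)$ be the generator.

Sending $a\in Q'_I$ to the tuple $((i_0,a),\dots,(i_n,a))$ defines a map
\[
(\cB',\cB)\to(\cR(A_k;r'),\cR(A_k;r)).
\]
Let $z$ be the image of $\partial\zeta$. Under $\alpha$, all these tuples become tuples of vertices of~$G_k$, which have diameter less than~$r$. So the map $\cB\to\cR(G_k;r)$ extends to~$\cB'$, and $\alpha_*z=0$.

To detect $\beta_*z$, define a function $\kappa$ on $P_{2k}(C;r')$. If the pattern of a tuple has $\mu=r_k$, then Lemma~\ref{lem:pattern} matches its $m$ indices with the vertices of a regular $m$-gon, uniquely up to rotation. Let $\kappa$ be the sign of this bijection, which is well defined because $m$ is odd. Otherwise put $\kappa=0$.

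This function is locally constant. We check that its alternating sum over the faces of a $(2k+2)$-tuple is zero. Such a tuple has $\mu\le r_k$. If $\mu<r_k$, then $\kappa$ vanishes on every face. If $\mu=r_k$, then Lemma~\ref{lem:pattern} maps the indices onto the polygon, and a face has $\mu=r_k$ exactly when it still maps onto it. On these faces $\kappa$ is therefore the pullback of the orientation cocycle of~$\Delta^{2k}$, and the sum vanishes.

So $\kappa$ is a cocycle of degree~$2k$ on $\cR(C;r')$. It vanishes on $\cR(C;r)$, where $\mu<r\le r_k$. Now pull it back to~$\cB'$. If $I$ has a repeated entry, then the tuple in~$C$ has at most $2k$ distinct points, and $\kappa=0$. If $I$ is a permutation of~$[m]$, then $Q'_I=\{0\}$, the tuple is the regular polygon, and $\kappa$ is the sign of~$I$. Hence $\kappa(\beta_*\zeta)=\pm1$, and $\beta_*\zeta$ is a nonzero relative class. Its boundary $\beta_*z$ is nonzero, because $\Hred_{2k}(C;r')=0$ by Theorem~\ref{thm:known}(a).
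\end{proof}

\begin{theorem}
\label{thm:loop}
For each $M\ge2$ there is a compact geodesic space $C_M$ whose reduced Rips homology consists of the bar $(0,1]$ in degree~$1$, and the bars $(r_k,r_{k+1}]$ in degree $2k+1$ for $k\ge M$. It is $N$-rigid for every finite~$N$.
\end{theorem}

\begin{proof}
Take a star with edges numbered $k=2,\dots,M$. Place $C$ at the centre, $A_k$ on the $k$th edge and $G_k$ at the $k$th leaf, with maps $\beta$ and~$\alpha$. Let $C_M$ be the realisation. By Proposition~\ref{prop:glue}, the homology of $F(C_M)$ is that of a complex which contains $F(C)$, with quotient the sum of the mapping cones of $F(A_k)\to F(G_k)$.

For $F=\cE$ the quotient is exact, so rigidity follows from Proposition~\ref{prop:circle}. For $F=\cR$ it is exact when $r\le1$ or $r>r_M$, and there $C_M$ has the homology of~$C$. If $r_{k-1}<r\le r_k$ with $2\le k\le M$, then the quotient has homology $\kk$ in degree~$2k$, and $C$ has reduced homology $\kk$ in degree $2k-1$. The image of the connecting map is $\beta_*(\ker\alpha_*)$, which is nonzero by Lemma~\ref{lem:beta}. So $\Hred(C_M;r)=0$.
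\end{proof}

\section{Prescribed persistence diagrams}
\label{sec:main}

\subsection{Individual bars and families of short bars}

In the next two lemmas, $Y$ is a compact space whose reduced Rips homology in degrees $\le N$ is the single bar $(0,1]$ in degree~$j$. We allow $N=\infty$. The spaces constructed are compact, and they are geodesic if $Y$ is. Of course $dY$ realises the bar $(0,d]$.

\begin{lemma}
\label{lem:onebar}
Let $0<b<d$, and let $X$ be obtained from $bY$ by coning off the identity map $dY\to bY$. In degrees $\le N$, its Rips homology agrees with the single bar $(b,d]$ of degree $j+1$. Its diameter is at most $c_1d\diam Y$.
\end{lemma}

\begin{proof}
In these degrees the map $\Hred(dY;r)\to\Hred(bY;r)$ is onto, and its kernel is the bar $(b,d]$ in degree~$j$. Apply Corollary~\ref{cor:cone}.
\end{proof}

\begin{lemma}
\label{lem:short}
Suppose that $Y$ is also $(N+1)$-rigid. Then there exists $\lambda>1$ with the following property. Let $D$ be any tame diagram whose bars have degree greater than~$j$ and satisfy $1\le b<d\le\lambda$. Then there is a space of diameter at most $c_1(\diam Y+2)$ whose Rips homology agrees with~$D$ in degrees $\le N$.
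\end{lemma}

\begin{proof}
Take $\eta$ from the definition of rigidity, and put $\lambda=1+\eta^2/5$. We build an $\eta$-profile. Start with a segment of length $\eta/5$ issuing from~$o$, on which $f$ rises linearly from 1 to~$\lambda$. For each bar $(b,d]$ of degree~$n$, take a euclidean ball of dimension $n-j$ and radius $(d-b)/\eta$, with $f(x)=d-\eta|x|$. Attach a boundary point of this ball to the point of the segment where $f=b$. With its path metric, the union~$T$ is CAT(0), of diameter at most~$\eta$. It is compact because $D$ is tame.

Put $U_r=\{f<r\}$, which is empty for $r\le1$. For $r>1$ it meets the ball of $(b,d]$ in the empty set if $r\le b$, in a shell around the boundary sphere if $b<r\le d$, and in the whole ball if $r>d$. A compact subset of $U_r$ lies in $\{f\le r-\e\}$ for some $\e>0$, so it meets only finitely many of the shells. The whole balls can be contracted simultaneously to their attaching points. Hence, for $r>1$, the group $\Hgr_{n-j}(T,U_r)=\Hred_{n-j-1}(U_r)$ has a natural basis indexed by the bars of degree~$n$ which contain~$r$.

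Now use the reduced version of~\eqref{eq:ss}, obtained by splitting off $\cW(\text{point};r)$. Among the rows up to~$N$, only row~$j$ is nonzero. It is spanned by the simplices~$\tau$ with $r/\max_\tau f\le1$, so it is the complex $S(T)/S(U_r)$. By rigidity,
\[
\Hred_n(Y_f;r)\cong\Hgr_{n-j}(T,U_r)\qquad(n\le N),
\]
naturally in~$r$. This consists of the bars of~$D$, together with one bar $(0,1]$ in degree~$j$. The inclusion of $Y\times\{o\}$ maps isomorphically onto that last bar. Cone it off, and apply Corollary~\ref{cor:cone}.
\end{proof}

\subsection{Compact metric spaces and compact geodesic spaces}

\begin{theorem}
\label{thm:main}
Let $D$ be a diagram.
\begin{enumerate}
\item[\textup{(a)}] $D$ is the diagram of a compact metric space if and only if it is admissible.
\item[\textup{(b)}] Let $N<\infty$, and suppose that all bars of~$D$ have degree $\le N$. Then $D$ is the diagram in degrees $\le N$ of a compact geodesic space if and only if it is geodesically admissible.
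\item[\textup{(c)}] Suppose that $D$ is tame, that it has no bars of degree $0$ or~$1$, and that its bars of degree~$2$ are born at~$0$. Then $D$ is the diagram, in all degrees, of a compact geodesic space.
\end{enumerate}
\end{theorem}

\begin{proof}
Necessity in (a) and (b) is Theorem~\ref{thm:necessary}. For sufficiency we use the following spaces in the role of~$Y$, where $M\ge2$ and $2M+1>N$.
\begin{center}
\begin{tabular}{c|l|l}
& individual bars & families of short bars\\ \hline
(a) & $B_j$ for $j\ge0$ & $B_0$\\
(b) & $C_M$, and $B_j$ for $j\ge2$ & $C_M$\\
(c) & $B_j$ for $j\ge2$ & $B_2$
\end{tabular}
\end{center}
The spaces in the last column satisfy the hypotheses of Lemma~\ref{lem:short}, by Example~\ref{ex:two} and Theorems \ref{thm:loop} and~\ref{thm:sphere}, with $N=\infty$ in cases (a) and~(c). Let $\lambda$ be the resulting constant. Call a bar \emph{short} if $b>0$ and $d/b\le\lambda^{1/2}$, and \emph{long} otherwise.

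Group the short bars according to the integer~$i$ for which $\lambda^{i/2}\le b<\lambda^{(i+1)/2}$. In each of the three cases, their degrees are large enough for Lemma~\ref{lem:short}. After rescaling by $\lambda^{i/2}$, that lemma realises the $i$th group by a space of diameter $O(\lambda^{i/2})$. The integers~$i$ which occur are bounded above, because $D$ is bounded.

Realise each long bar separately, by $dY$ if $b=0$ and by Lemma~\ref{lem:onebar} if $b>0$. The diameter is $O(d)$, uniformly in the degree. A long bar has length at least $(1-\lambda^{-1/2})d$. By tameness, only finitely many long bars have $d>\e$, for any $\e>0$.

We now have a countable family of compact spaces, of which only finitely many have diameter greater than any given~$\e$. Their wedge sum~$X$ is therefore compact, and it is geodesic in cases (b) and~(c). Every chain is supported in finitely many summands. So Theorem~\ref{thm:known}(c) shows that $\Hred(X;r)$ is the direct sum of the homologies of the summands, naturally in~$r$. In the stated degrees, this is the sum of the bars of~$D$.
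\end{proof}

\subsection{Riemannian manifolds}

The unwanted bars of $C_M$ are short as well as high in degree. So the restriction on degrees disappears if we allow a small error. The inequality~(*) then lets us pass to smooth metrics.

\begin{theorem}
\label{thm:riem}
For a tame diagram~$D$ the following are equivalent, limits being taken in the bottleneck distance, uniformly over all degrees:
\begin{enumerate}
\item[\textup{(i)}] $D$ is geodesically admissible;
\item[\textup{(ii)}] $D$ is a limit of diagrams of compact geodesic spaces;
\item[\textup{(iii)}] $D$ is a limit of diagrams of closed connected Riemannian manifolds;
\item[\textup{(iv)}] $D$ is a limit of diagrams of closed connected Riemannian surfaces.
\end{enumerate}
If $D$ has no bars of degree $0$ or~$1$, then it is a limit of diagrams of Riemannian metrics on any given closed connected smooth manifold of dimension at least~$3$.
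\end{theorem}

\begin{proof}
Clearly (iv) implies (iii), and (iii) implies (ii). The conditions in degrees 0 and~1 are closed, so (ii) implies (i) by Theorem~\ref{thm:necessary}.

Assume (i), and let $\e>0$. Discard the bars of length at most~$\e$. Realise each of the finitely many remaining bars individually, using $C_M$ and the $B_j$ with $j\ge2$, and let $X$ be the wedge sum. By Corollary~\ref{cor:cone}, any unwanted homology consists of submodules or quotients of the higher bars of $dC_M$ and $bC_M$. These bars have length at most $d(r_{M+1}-r_M)$, which is less than~$\e$ for large~$M$. Thus $\bottle(\dgm(X),D)\le\e$. By a theorem of Cassorla~\cite{Cass}, every compact geodesic space is a Gromov--Hausdorff limit of closed Riemannian surfaces. With~(*), this gives~(iv).

For the last assertion, note that $X$ is a compact absolute neighbourhood retract, since it is assembled from finite polyhedra by finitely many mapping cylinders. If there are no bars of degree~1, then $X$ is simply connected. Indeed the $B_j$ with $j\ge2$ are simply connected, and the spaces of Lemma~\ref{lem:onebar} are contractible. By a theorem of Ferry and Okun~\cite{FO}, a simply connected compact geodesic absolute neighbourhood retract is a Gromov--Hausdorff limit of Riemannian metrics on any closed connected smooth manifold of dimension at least~3. Apply (*) once more.
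\end{proof}

\begin{remark}
Two questions remain open. The first is whether Theorem~\ref{thm:main}(b) holds for $N=\infty$; the basic case is a single bar of degree~1. The second is which diagrams are attained exactly by smooth metrics. Theorem~\ref{thm:riem} shows that no further constraint, in either setting, can be closed under bottleneck limits.
\end{remark}

\end{document}
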